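# Rényi energy conditions beyond null directions: a sharp threshold at order two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sandwiched Rényi divergence between a state and the vacuum is known to be convex under null translations of a wedge. We determine what happens in the other directions. For finite order α ≥ 1, convexity under spacelike translations holds in general if and only if α ≤ 2. Convexity under timelike translations holds in general if and only if α ≥ 2. The counterexamples occur for finitely many free massive scalar fields. We also prove that, at every order, the divergence is jointly convex in the shape of a null cut, including deformations that change sign.

## 1. The problem and the results

Let M be a von Neumann algebra with a cyclic and separating unit vector Ω, and let ω be the corresponding state. A *translation system* consists of strongly commuting self-adjoint operators P₁,…,P_d ≥ 0 with P_jΩ = 0, and signs ε_j = ±1, such that

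$$U(a)=\exp\Big(i\sum_j\varepsilon_ja_jP_j\Big)\quad\text{satisfies}\quad M_a:=U(a)MU(a)^*\subset M\quad\text{for } a\in[0,\infty)^d .$$

There are two main examples.

* **Wedges.** Let M be the algebra of the wedge {x¹ > |x⁰|} in a relativistic quantum field theory. Take the two null momenta P_±, with ε_± = ±1. Then U(a) translates by (a₊−a₋, a₊+a₋). A direction b is spacelike if b₊b₋ > 0 and timelike if b₊b₋ < 0.
* **Null cuts.** All ε_j equal +1, and the P_j are averaged null energies with nonnegative transverse profiles, in theories where these generate geometric translations [CTT].

For a normal state ψ on M, put

$$S_\alpha(a)=D_\alpha(\psi|_{M_a}\,\|\,\omega|_{M_a}).$$

Here D_α is the sandwiched Rényi divergence, and D₁ = D is Araki's relative entropy. In which directions is S_α convex?

### Previous results

*Null directions.* Convexity of S₁ is the quantum null energy condition (QNEC). It was proved under regularity assumptions by Ceyhan–Faulkner [CF] and Hollands–Longo [HL], and for all states by Faulkner [F1].

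Lashkari [L] conjectured the Rényi version. It was proved for free fields in [MRS, R], for integer α by Kibe–Roy [KR1], and for all α > 1 by Faulkner [F2]. These results concern a nested one-parameter family of cuts. Mixed shape derivatives are nonnegative at α = 1, but can be negative for Rényi divergences [KR2].

*Spacelike directions.* Convexity of S₁ is the relative-entropy form of the bound ⟨T₀₀⟩ ≥ S″_ent/2π. It is part of the quantum dominant energy condition conjectured by Wall [W]. Hollands–Longo–Morsella [HLM] proved that condition for a dense class of states.

Lashkari [L] also considered the spacelike Rényi inequality, and gave a reflection-positivity argument for special states at integer orders. The case α = 2 is elementary, because exp S₂ is a Laplace transform. I know of no general result in a non-null direction for any other finite α > 1.

### New results

**Theorem 1.** Let 1 ≤ α < ∞ and D_α(ψ‖ω) < ∞. Then S_α is convex on every segment in [0,∞)^d with direction b in each of the following cases:

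1. α ≤ 2 and b_j ≥ 0 for all j (spacelike directions);
2. α ≥ 2 and ε_jb_j ≥ 0 for all j (timelike directions);
3. all the ε_j are equal, with α and b ∈ ℝ^d arbitrary (joint convexity in the cut).

**Theorem 2.** Suppose that 2 < α < ∞ and b = (1,1), or that 1 ≤ α < 2 and b = (1,−1). Then, for some N, the wedge algebra of N free scalar fields of mass m > 0 in 1+1 dimensions has a state ψ ≤ Cω for which S_α is not convex in the direction b.

Up to scaling and a boost, these are all the non-null directions in the (x⁰,x¹)-plane. The two theorems therefore answer the question for wedges:

| Direction | Finite orders α ≥ 1 for which convexity always holds |
|---|---|
| spacelike | exactly 1 ≤ α ≤ 2 |
| null | all (previously known [F1, F2]) |
| timelike | exactly α ≥ 2 |

Part 3 of Theorem 1 contains the Rényi QNEC. For b of mixed sign it compares cuts that cross each other. To my knowledge this is new even at α = 1.

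### Method

Carlen, Frank and Lieb [CFL] prove convexity of trace functions using the formula of [CL],

$$\operatorname{tr}X^p=p\sup_{Z\ge0}\big\{\operatorname{tr}XZ^{1-1/p}-(1-\tfrac1p)\operatorname{tr}Z\big\}.\tag{1}$$

Their key step is a substitution in Z that absorbs the troublesome factor in X.

We show that, to second order, a translation acts on the relevant Lᵖ density as ξ ↦ e^{tA}ξe^{tA*}, for a bounded A ∈ M. A substitution in Z absorbs the anti-self-adjoint part of A. What remains is a variance plus a commutator term.

Positivity of energy fixes the sign of the commutator. Its coefficient is proportional to sin(2π/α), which changes sign at α = 2. For Theorem 2 we squeeze the variance while keeping the commutator fixed.

## 2. Preliminaries

We use the Haagerup spaces Lᵖ = Lᵖ(M), with trace functional tr; see [Hi]. Normal functionals are identified with their densities, and h is the density of ω. The Hilbert space is L², with M acting on the left, Ω = h^{1/2} and Jζ = ζ*. Inner products are antilinear in the first argument.

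For a faithful normal state τ, write Δ_τ for the relative modular operator Δ_{τ,ω}, and put Δ = Δ_ω. Then

$$\Delta_\tau^z\,y\Omega=\tau^zyh^{1/2-z}\qquad(y\in M,\ 0\le\operatorname{Re}z\le\tfrac12).$$

The space MΩ is a core for Δ_τ^r when 0 ≤ r ≤ 1/2, and Δ_τ^{it} implements the modular group of τ. Borchers' theorem [B] gives

$$P_j\Delta^{it}=e^{2\pi\varepsilon_jt}\Delta^{it}P_j,\qquad JP_jJ=P_j .\tag{2}$$

Except when discussing α = 1, we write

$$p=\alpha\in(1,\infty),\quad q=\frac p{p-1},\quad \phi=\frac\pi p,\quad s=\sin\phi>0,\quad\kappa=\cos\phi .$$

Optimizing the scale of Z in (1) gives the form we use. It holds in Lᵖ by Hölder's inequality:

$$\|X\|_p=\max\{\operatorname{tr}(XZ^{1/q}):Z\in L^1_+,\ \operatorname{tr}Z=1\},\qquad X\in L^p_+ .\tag{3}$$

**The translation semigroup** (compare [KR1, §3]). Put γ_a = Ad U(a) and ι_p(y) = h^{1/(2p)}yh^{1/(2p)}. The set ι_p(M₊) is dense in Lᵖ₊. By [HJX, Theorem 5.1], the formula T_aι_p(y) = ι_p(γ_ay) defines positive contractions on Lᵖ for a ≥ 0. They are strongly continuous in a, by the interpolation bound ‖ι_p(y)‖_p ≤ ‖y‖^{1/q}‖yΩ‖^{1/p}.

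We have tr(ι_p(y)ι_q(y′)) = ⟨JyΩ, y′Ω⟩ and JU(a)J = U(−a). Hence

$$\operatorname{tr}\big((T_a\zeta)\zeta'\big)=\operatorname{tr}\big(\zeta\,T_a\zeta'\big),\qquad\zeta\in L^p,\ \zeta'\in L^q .\tag{4}$$

By definition [J], D_p(ψ‖ω) is finite exactly when ψ(y) = tr(ξι_q(y)) for some ξ ∈ Lᵖ₊. In that case D_p(ψ‖ω) = q log‖ξ‖_p. So (4) gives

$$S_p(a)=q\log\|T_a\xi\|_p .\tag{5}$$

Every nonzero ξ ∈ Lᵖ₊ arises in this way, up to normalization.

**Smooth elements.** Let 𝒜 be the *-algebra of those y ∈ M for which a ↦ γ_a(y) is norm-smooth on ℝ^d. Such y preserve the domain Dom P_j, and [P_j,y] ∈ 𝒜. The derivative in the direction b is

$$\delta_b=i\sum_j\varepsilon_jb_j[P_j,\,\cdot\,].$$

Averaging γ_a(y) against smooth approximate identities supported in (0,∞)^d shows two things. The self-adjoint part of 𝒜 is strongly dense in that of M. The elements ι_p(x), with x ∈ 𝒜 positive and invertible, are dense in Lᵖ₊.

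## 3. Regular states

Call a faithful normal state τ **regular**, with **momenta** K_j = K_j* ∈ M, if

$$(P_j-K_j)\Delta_\tau^{it}=e^{2\pi\varepsilon_jt}\Delta_\tau^{it}(P_j-K_j)\qquad\text{for all } j \text{ and all } t\in\mathbb R.\tag{6}$$

**Proposition 3.** Let x ∈ 𝒜 be positive and invertible, with ‖ι_p(x)‖_p = 1. Then τ = ι_p(x)ᵖ is regular.

*Proof.* Fix j and omit it from the notation. Put r = 1/(2p), c = e^{iεφ}, B = Δ^r and X = Δ_τ^{2r}.

The polar decomposition x^{1/2}h^r = wτ^r has w ∈ M unitary. Thus τ^r = vh^r, where v = w*x^{1/2} is invertible and v*v = x. Comparing on the core MΩ gives X^{1/2} = vB. Hence X = BxB.

*Step 1: definition of K.* Since |c| = 1 and c² ≠ 1, there is a Schwartz function k with

$$\int k(t)e^{itu}\,dt=(ce^{-u/2}-\bar ce^{u/2})^{-1}.$$

The function k is purely imaginary, and y₀ = (v*)⁻¹[P,x]v⁻¹ is anti-self-adjoint. So

$$K=\int k(t)X^{it}y_0X^{-it}\,dt$$

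is a self-adjoint element of M. For f, g ∈ Dom X,

$$c\langle f,KXg\rangle-\bar c\langle Xf,Kg\rangle=\langle X^{1/2}f,y_0X^{1/2}g\rangle=\langle Bf,[P,x]Bg\rangle .\tag{7}$$

The first equality holds with any bounded operator in place of y₀. For rank-one operators it follows from the spectral theorem and Fubini's theorem, and both sides are σ-weakly continuous in y₀.

*Step 2: commuting P with functions of B.* Let f be a rational function that is bounded on the sector {λe^{−iεϑ} : λ > 0, 0 ≤ ϑ ≤ φ}. We claim that f(B) preserves Dom P, and that on this domain

$$Pf(B)=f(\bar cB)P.\tag{8}$$

By (2), PB^{it} = e^{εφt}B^{it}P. Pair this identity with vectors of Dom P, and integrate against the Fourier transform of g(u) = f(eᵘ)e^{−νu²}. A contour shift gives Pg(log B) = g(log B − iεφ)P as forms on Dom P. Letting ν ↓ 0 and using the self-adjointness of P proves the claim.

Put

$$E=(1+B)^{-1},\qquad F=B(1+B)^{-1},\qquad\Gamma=(1+B)(1+\bar cB)^{-1}.$$

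Since φ < π, the operator Γ is bounded with bounded inverse. By (8), PE = ΓEP and PF = c̄ΓFP.

*Step 3: domain invariance.* Fix λ > 0. For 0 ≤ θ ≤ 1, let

$$Z_\theta=cF(1-\theta+\theta x)F+\lambda E^2 .$$

Since E + F = 1, the real part of e^{−iεφ/2}Z_θ is bounded below by a positive constant independent of θ. So the Z_θ have uniformly bounded inverses on L². They preserve Dom P, and there

$$PZ_\theta=\Gamma Z_\theta^*\Gamma P+\theta\,\Gamma F[P,x]F .\tag{9}$$

Give Dom P its graph norm. By (9), the Z_θ form a norm-continuous family of operators on this space, uniformly bounded below. The operator Z₀ maps it onto itself, by (8) applied to f(z) = (1+z)²/(cz²+λ). By the method of continuity, so does Z := Z₁. Thus Z⁻¹ preserves Dom P.

*Step 4: the resolvent.* From X = BxB we get

$$R:=(cX+\lambda)^{-1}=EZ^{-1}E,\qquad BR=FZ^{-1}E.$$

Hence R preserves Dom P, and (9) yields

$$PR=R^*P-(BR)^*[P,x]\,BR .$$

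Apply (7) to vectors in the range of R, using cXR = 1 − λR. This gives (BR)*[P,x]BR = R*K − KR. Therefore, on Dom P,

$$(P-K)(cX+\lambda)^{-1}=(\bar cX+\lambda)^{-1}(P-K)\qquad(\lambda>0).$$

Regard this as an identity of forms on Dom P. Multiply by λ, differentiate in λ, and integrate against λ^{iu}, using

$$\int_0^\infty\lambda^{iu}\frac{z}{(z+\lambda)^2}\,d\lambda=\frac{\pi u}{\sinh\pi u}\,z^{iu}\qquad(|\arg z|<\pi).$$

The result is (P−K)X^{iu} = e^{2εφu}X^{iu}(P−K). Taking u = pt gives (6). ∎

For a regular state τ and b ∈ ℝ^d, put Ψ = τ^{1/2}, ξ = τ^{1/p}, η = τ^{1/q}, and

$$H=H_b=\sum_jb_jK_j,\qquad \Pi=\sum_j\varepsilon_jb_jK_j,\qquad A=-sH+i\kappa\Pi,\qquad L\zeta=A\zeta+\zeta A^* .$$

The two quantities that govern convexity are

$$V(b)=\tau(H^2)-\tau(H)^2,\qquad \Theta(b)=-\tau(i[\Pi,H])=\sum_{j,k}\Theta_{jk}b_jb_k,$$

where Θ_{jk} = −ε_jτ(i[K_j,K_k]).

**Lemma 4.** Let τ be regular and let y ∈ 𝒜.

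(a) tr(ξ ι_q(δ_by)) = tr((Lξ) ι_q(y)), and tr(η ι_p(δ_by)) = tr(η Lι_p(y)).

(b) τ([P_j,y]) = τ([K_j,y]).

(c) P_j − K_j ≥ 0. If k = k* ∈ M and P_j − k ≥ 0, then τ(k) ≤ τ(K_j).

(d) Θ_{jk} ≥ 0 for all j and k, and Θ_{jk} = 0 if ε_j = ε_k.

Part (a) plays the role of the integer-order Ward identity of [KR1]. Parts (c) and (d) adapt Wall's "ant" argument and the cocycle flow, as used in [W, CF, HLM].

*Proof.* Omit j where possible, and let r and c be as in Proposition 3. Apply (6) to Ω, pair with vectors of Dom P, and continue analytically. This shows that Δ_τ^zΩ ∈ Dom P for 0 ≤ Re z ≤ 1/2, with

$$P\,\tau^zh^{1/2-z}=\big(K\tau^z-e^{-2\pi i\varepsilon z}\tau^zK\big)h^{1/2-z}.\tag{10}$$

(a) Take z = r and apply J. The vector Φ = h^{1/(2q)}τ^r then satisfies PΦ = h^{1/(2q)}(τ^rK − cKτ^r). Since ΦΦ* = h^{1/(2q)}ξh^{1/(2q)},

$$\operatorname{tr}\big(\xi\,\iota_q([P,y])\big)=\langle P\Phi,y\Phi\rangle-\langle\Phi,yP\Phi\rangle=\operatorname{tr}\big((cK\xi-\bar c\,\xi K)\,\iota_q(y)\big).$$

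Multiply by iε_jb_j and sum over j. As iεc = −s + iεκ, this is the first identity. Exchanging p and q replaces A by A*, and gives the second.

(b) Taking z = 1/2 in (10) gives PΨ = KΨ + ΨK. For every y ∈ M it follows that

$$\frac d{dt}\Big|_{0^+}\tau(\gamma_{te_j}y)=i\varepsilon_j\big(\langle P_j\Psi,y\Psi\rangle-\langle\Psi,yP_j\Psi\rangle\big)=i\varepsilon_j\,\tau([K_j,y]),\tag{11}$$

where e_j is the j-th coordinate vector. This implies (b).

(c) The operator P − K is bounded below. By (6), it is unitarily equivalent to each of its positive multiples. It is therefore nonnegative.

The vectors Ψ_t = Δ_τ^{it}Ψ lie in Dom P and all induce τ on M. So

$$0\le\langle\Psi_t,(P-k)\Psi_t\rangle=e^{2\pi\varepsilon t}\langle\Psi,(P-K)\Psi\rangle+\tau(K)-\tau(k).$$

Let εt → −∞.

(d) Conjugating P_k − K_k ≥ 0 by U(te_j) gives P_k − γ_{te_j}(K_k) ≥ 0. By (c), τ(γ_{te_j}K_k) ≤ τ(K_k) for t ≥ 0. Now (11) gives Θ_{jk} ≥ 0. If ε_j = ε_k, then Θ_{jk} = −Θ_{kj}, so both vanish. ∎

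## 4. Proof of Theorem 1

### 4.1 Orders α > 1

By (5), contractivity and density, it suffices to prove convexity of

$$\ell(a)=\log\|\iota_p(\gamma_ax_0)\|_p$$

for positive invertible x₀ ∈ 𝒜. By continuity, it suffices to consider segments in (0,∞)^d.

Fix a point a of such a segment. Rescale x₀ so that ℓ(a) = 0, and put x = γ_a(x₀) and ξ = ι_p(x). By Proposition 3, the state τ = ξᵖ is regular. For small real t,

$$\xi_t:=\iota_p(\gamma_{tb}x)=\xi+t\,\iota_p(\delta_bx)+\tfrac{t^2}2\,\iota_p(\delta_b^2x)+O(|t|^3).$$

Differentiating (4) gives tr(ι_p(δ_bx)ι_q(y)) = tr(ξι_q(δ_by)) for y ∈ 𝒜. The two identities in Lemma 4(a) now give, in turn,

$$\iota_p(\delta_bx)=L\xi,\qquad\operatorname{tr}\big(\eta\,\iota_p(\delta_b^2x)\big)=\operatorname{tr}(\eta L^2\xi).\tag{12}$$

Consequently

$$\xi_t=e^{tA}\xi e^{tA^*}+t^2\zeta+O(|t|^3),\qquad\text{where }\operatorname{tr}(\eta\zeta)=0.$$

In (3), substitute Z = e^{itκΠ}τe^{−itκΠ}. Then Z^{1/q} = η + O(t), so

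$$\|\xi_t\|_p\ge\operatorname{tr}(\eta\,m_t\xi m_t^*)+O(|t|^3),$$

where

$$m_t=e^{-it\kappa\Pi}e^{tA}=e^{-tsH}+\tfrac{t^2}2\,s\kappa\,i[\Pi,H]+O(|t|^3).\tag{13}$$

Put H₀ = H − τ(H). Expanding the logarithm gives

$$\ell(a+tb)\ge-2s\,\tau(H)\,t+t^2\Big(s^2V(b)+s^2\operatorname{tr}(\eta H_0\xi H_0)-s\kappa\,\Theta(b)\Big)+O(|t|^3).\tag{14}$$

The first two terms in the bracket are nonnegative. By Lemma 4(d), κΘ(b) ≤ 0 in all three cases:

1. κ ≤ 0 and Θ(b) ≥ 0;
2. κ ≥ 0 and Θ(b) ≤ 0;
3. Θ(b) = 0.

Adding (14) for t and −t gives

$$\liminf_{t\to0}\,t^{-2}\big(\ell(a+tb)+\ell(a-tb)-2\ell(a)\big)\ge0$$

at every point of the segment. A continuous function with this property is convex. Indeed, after adding any positive multiple of t² and any affine function, it has no interior local maximum.

### 4.2 The order α = 1

Call a state *dominated* if it is at most Cω for some C. For dominated ψ, every S_α is finite, and S_α → S₁ pointwise as α ↓ 1 [J]. So §4.1 proves the theorem for dominated states. The next lemma completes the proof. Approximation schemes with the same purpose appear in [HL, F1].

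**Lemma 5.** If D(ψ‖ω) < ∞, there are dominated states ψ_n such that D(ψ_n|_𝒩‖ω|_𝒩) → D(ψ|_𝒩‖ω|_𝒩) for every von Neumann subalgebra 𝒩 ⊂ M.

*Proof.* For k = k* ∈ M, let ω_k be Araki's normalized perturbed state, and let C(k) be the logarithm of its normalizing constant. We use the following standard facts from [A] and [OP, Ch. 12].

* D(χ‖ω) ≥ χ(k) − C(k) for all normal states χ, with equality at χ = ω_k.
* If k is entire for the modular group of ω, then ω_k is dominated.
* If k_n → k boundedly and strongly, then ω_{k_n} → ω_k in norm and C(k_n) → C(k).

We claim that (ψ, D(ψ‖ω)) lies in the norm closure of the convex set

$$\{(\chi,t):\chi\text{ a dominated state},\ t\ge D(\chi\|\omega)\}.$$

If not, a hyperplane strictly separates them. It is not vertical, because dominated states are norm dense. So for some k = k* ∈ M,

$$\sup_{\chi\text{ dominated}}\big[\chi(k)-D(\chi\|\omega)\big]<\psi(k)-D(\psi\|\omega)\le C(k).$$

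Take χ = ω_{k_n}, with k_n entire and converging to k boundedly and strongly. The bracket equals C(k_n) + ω_{k_n}(k−k_n), which tends to C(k). This is a contradiction.

By the claim and lower semicontinuity, there are dominated ψ_n → ψ in norm with D(ψ_n‖ω) → D(ψ‖ω).

To pass to subalgebras, use the spectral formula

$$D(\chi\|\omega)=\int_0^\infty\lambda\,g_\lambda(\chi)\,d\lambda,\qquad g_\lambda(\chi)=\langle\Omega,(\Delta_{\chi,\omega}+\lambda)^{-1}\Omega\rangle-\frac1{1+\lambda}\ge0 .$$

The resolvent expectation equals sup_{y∈M}{2 Re ω(y) − χ(yy*) − λω(y*y)}. It therefore decreases under restriction to 𝒩.

It is also norm-continuous in χ. Indeed, Δ_{χ,ω}^{1/2}yΩ = χ^{1/2}y on the common core MΩ, so norm convergence of states gives strong resolvent convergence. The same continuity holds on 𝒩. The generalized dominated convergence theorem, with majorants λg_λ(ψ_n), proves the lemma. ∎

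## 5. Proof of Theorem 2

We need an upper bound complementary to (14). For nonzero ζ ∈ Lᵖ₊, let esc(ζ) be the state ζᵖ/tr ζᵖ. We use two known facts.

* **Mazur maps** [Ri]. For 1 ≤ p, p₁ < ∞, the map ζ ↦ ζ^{p/p₁} from Lᵖ₊ to L^{p₁}₊ is min(1, p/p₁)-Hölder on bounded sets. In particular, esc is locally Lipschitz. Also, log‖·‖_p is continuously differentiable at nonzero ζ ≥ 0, with derivative tr(ζ^{p−1} ·)/tr ζᵖ.
* **The Araki–Lieb–Thirring inequality** [K]. For l = l* ∈ M and ζ ∈ Lᵖ₊,

$$\|e^l\zeta e^l\|_p^p\le\operatorname{tr}(e^{2pl}\zeta^p).\tag{15}$$

### 5.1 The exact second-order behaviour

**Proposition 6.** Let τ be regular, ξ = τ^{1/p}, and Λ(k) = log‖eᵏξeᵏ‖_p for k = k* ∈ M. For b ≥ 0, as t ↓ 0,

$$\log\|T_{tb}\xi\|_p=\Lambda(-tsH_b)-t^2s\kappa\,\Theta(b)+o(t^2).$$

*Proof.* Put ξ_t = T_{tb}ξ and ζ_t = e^{tA}ξe^{tA*}. By unitary invariance, (13), and continuous differentiability of the norm, log‖ζ_t‖_p has the stated expansion. We must show that log‖ξ_t‖_p = log‖ζ_t‖_p + o(t²).

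Pairing with smooth elements and using Lemma 4(a) and (4) gives

$$\xi_t=\xi+\int_0^tT_{ub}L\xi\,du,\qquad T_{tb}\eta=\eta+\int_0^tT_{ub}(A^*\eta+\eta A)\,du .$$

In particular,

$$\operatorname{tr}(\eta\xi_t)=1+\int_0^t\operatorname{tr}\big((T_{ub}\eta)L\xi\big)\,du=1+t\operatorname{tr}(\eta L\xi)+\tfrac{t^2}2\operatorname{tr}(\eta L^2\xi)+o(t^2).$$

Since ζ_t = e^{tL}ξ, we obtain

$$\|\xi_t-\zeta_t\|_p=o(t),\qquad\operatorname{tr}\big(\eta(\xi_t-\zeta_t)\big)=o(t^2).\tag{16}$$

*Lower bound.* We first show that

$$\|\zeta_t^{p-1}-\xi^{p-1}\|_q=O(t).\tag{17}$$

For p ≥ 2, this is the Mazur estimate.

For p < 2, work in the continuous core of M with its canonical trace. There an element ζ ∈ Lᵖ has singular value function μ_u(ζ) = u^{−1/p}‖ζ‖_p [FK, Lemma 4.8]. Fix r ∈ (p,q). For positive ζ in a bounded subset of Lᵖ, the operator ζ(ζ+λ)⁻¹ has operator norm at most 1 and tracial L^r norm at most Cλ^{−p/r}. Now

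$$\zeta_t-\xi=(e^{tA}-1)\xi+\zeta_t(1-e^{-tA^*}).$$

It follows that

$$d_\lambda:=\zeta_t(\zeta_t+\lambda)^{-1}-\xi(\xi+\lambda)^{-1}=\lambda(\zeta_t+\lambda)^{-1}(\zeta_t-\xi)(\xi+\lambda)^{-1}$$

has operator norm at most Ct and tracial L^r norm at most Ctλ^{−p/r}.

The difference in (17) is a constant times ∫₀^∞ λ^{p−2}d_λ dλ. The part over (0,1) is O(t) in operator norm. The part over (1,∞) is O(t) in tracial L^r norm, since r < q. So μ₁ of the difference is O(t). This number is its L^q norm, which proves (17).

Use Z = esc(ζ_t) in (3). By (17), Z^{1/q} = η + O(t). Then (16) gives ‖ξ_t‖_p ≥ ‖ζ_t‖_p + o(t²).

*Upper bound.* We claim that every nonzero ζ ∈ Lᵖ₊ satisfies

$$\log\|T_{tb}\zeta\|_p-\log\|\zeta\|_p\le-2s\int_0^t\operatorname{esc}(T_{ub}\zeta)(H)\,du,\tag{18}$$

where H is still formed from the momenta of τ.

By density and continuity, we may take ζ = ι_p(x) with x ∈ 𝒜 positive and invertible. By Proposition 3, τ_u = esc(T_{ub}ζ) is regular, with some momenta K_j^u. The first identity in (12) gives

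$$\frac d{du}\log\|T_{ub}\zeta\|_p=-2s\sum_jb_j\,\tau_u(K_j^u).$$

Since P_j − K_j ≥ 0, Lemma 4(c) applied to τ_u gives τ_u(K_j^u) ≥ τ_u(K_j). This proves (18).

Direct differentiation gives the exact identity

$$\log\|\zeta_t\|_p=-2s\int_0^t\operatorname{esc}(\zeta_u)(H)\,du.$$

By (16) and the Lipschitz property, ‖esc(ξ_u) − esc(ζ_u)‖₁ = o(u). So (18) with ζ = ξ gives log‖ξ_t‖_p ≤ log‖ζ_t‖_p + o(t²). ∎

Now specialize to wedges. Put **1** = (1,1) and b = (1,±1), so that **1** + b ≥ 0 and **1** − b ≥ 0.

**Corollary 7.** For regular τ, the function ℓ(a) = log‖T_aτ^{1/p}‖_p satisfies

$$\ell(t\mathbf 1+tb)+\ell(t\mathbf 1-tb)-2\ell(t\mathbf 1)\le t^2\big(4ps^2V(b)-2s\kappa\,\Theta(b)\big)+o(t^2).$$

*Proof.* Put k = −tsH_**1** and l = −tsH_b. The commutator [l,k] is anti-self-adjoint. So e^{k±l} equals a unitary times e^{±l}eᵏ, up to O(t³).

Let χ_t = esc(eᵏξeᵏ), which tends to τ. By (15),

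$$\Lambda(k\pm l)-\Lambda(k)\le p^{-1}\log\chi_t(e^{\pm2pl})+O(t^3).$$

The sum of the two right-hand sides is 4ps²t²V(b) + o(t²). Now apply Proposition 6 in the directions **1** + b, **1** − b and **1**. Since Θ is a quadratic form, Θ(**1**+b) + Θ(**1**−b) − 2Θ(**1**) = 2Θ(b). ∎

### 5.2 A state with nonzero commutator

**Lemma 8.** The wedge algebra of one free scalar field of mass m > 0 in 1+1 dimensions has a regular state with Θ₊₋ > 0.

*Proof.* Let f be a smooth Klein–Gordon solution with compactly supported Cauchy data, and let T_{μν} be its classical stress tensor. By [CLR] (see also [HLM, §3.2]), the corresponding coherent state has relative entropy

$$S_1(x)=2\pi\int_{x^1}^\infty(y-x^1)\,T_{00}(x^0,y)\,dy<\infty$$

on the wedge with apex x. Conservation of T_{μν} gives

$$\partial_0^2S_1=2\pi T_{11}=\pi\big((\partial_0f)^2+(\partial_1f)^2-m^2f^2\big).$$

Choose f with f = 1 and ∂f = 0 at a point inside the wedge. Then S₁ is not convex in the time direction.

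Suppose that Θ₊₋ vanished for every regular state. Then (14) and §4.2 would make S₁ convex in every direction, a contradiction. By Lemma 4(d), a nonzero value of Θ₊₋ is positive. ∎

### 5.3 Squeezing the variance

**Lemma 9.** Suppose that a wedge system has a regular state τ with Θ₊₋ > 0, and let b = (1,±1). Then its finite tensor powers have regular states with Θ₊₋ > 0 and V(b)/Θ₊₋ arbitrarily small.

*Proof.* *Step 1: operations on regular states.* The state τ^{⊗N} is regular, with momenta Σ_iK_j^{(i)}. Its value of Θ₊₋ is N times that of τ.

Next, let χ be any regular state, with momenta K_j, and let u ∈ 𝒜 be unitary. We have Δ_{uχu*} = uΔ_χu*. So uχu* is regular, with momenta

$$u(K_j+B_j)u^*,\qquad B_j=u^*[P_j,u]\in\mathcal A .\tag{19}$$

The derivations [P_±, ·] commute, and hence

$$[P_+,B_-]-[P_-,B_+]+[B_+,B_-]=0.$$

With Lemma 4(b), this gives χ([K₊+B₊, K₋+B₋]) = χ([K₊,K₋]). Thus conjugation by u leaves Θ₊₋ unchanged. It remains to find smooth unitaries in M^{⊗N} that make V(b)/N small.

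*Step 2: choice of the unitary.* Put H = H_b, H₀ = H − τ(H), and ∂ = iΣ_jb_j[P_j, ·]. By Lemma 4(b), τ(∂y) = τ(i[H,y]) for y ∈ 𝒜.

We have τ(i[K₋,H]) = Θ₊₋ ≠ 0. By density, there is a self-adjoint y ∈ 𝒜 with τ(y) = 0 and τ(i[y,H]) = 1. Fix it.

By density and rescaling, we can choose a self-adjoint x ∈ 𝒜 with τ(x) = 0, τ(i[y,x]) = 1, and θ := ‖(x−H₀)Ψ‖ as small as we like. Then

$$\tau(\partial y)=-1,\qquad \mu:=\tau(\partial x)\ \text{ satisfies }\ |\mu|\le2\theta\|H_0\Psi\| .$$

For z ∈ M, define the fluctuation operator

$$\widehat z=N^{-1/2}\sum_{i=1}^N\big(z^{(i)}-\tau(z)\big).$$

Put

$$G=\tfrac12(\widehat x\,\widehat y+\widehat y\,\widehat x),\qquad u_r=e^{-irG},\qquad\Psi_N=\Psi^{\otimes N}.$$

Each u_r is a smooth unitary in M^{⊗N}.

*Step 3: a moment bound.* For fixed x, y, z, z′ and bounded r, we claim that

$$\|\widehat z\,u_r\Psi_N\|+\|\widehat z\,\widehat{z'}\,u_r\Psi_N\|=O(1)\quad\text{uniformly in }N.\tag{20}$$

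We use the number-operator estimate familiar from mean-field dynamics (compare [RS]). Let Q = 1 − |Ψ⟩⟨Ψ|. Let 𝐧 = Σ_iQ^{(i)}, with spectral projections E_n.

For z₀ = z − τ(z), we have z₀ = z₀Q + Qz₀(1−Q). For v in the range of E_n, Cauchy–Schwarz gives Σ_i‖Q^{(i)}v‖ ≤ (Nn)^{1/2}‖v‖. Apply this to the first summand of z₀ and to the adjoint of the second. It follows that $\widehat z$ changes n by at most one, and $\|\widehat zE_n\|\le C(n+1)^{1/2}$.

Hence G changes n by at most two, and ‖GE_n‖ ≤ C(n+1). Therefore

$$|\langle v,[G,(\mathbf n+1)^2]v\rangle|\le C\langle v,(\mathbf n+1)^2v\rangle\quad\text{for all }v,$$

with C independent of N. Gronwall's inequality bounds ‖(𝐧+1)u_rΨ_N‖, and (20) follows.

*Step 4: the variance.* Put $W=i[\widehat y,\widehat x]=1+N^{-1/2}\,\widehat{i[y,x]}$. Then

$$i[G,\widehat x]=\tfrac12(\widehat xW+W\widehat x),\qquad i[G,\widehat y]=-\tfrac12(\widehat yW+W\widehat y).$$

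Solving the Heisenberg equations, with the errors controlled by (20), gives

$$u_r^*\widehat xu_r\Psi_N=e^r\widehat x\Psi_N+O(N^{-1/2}),\qquad u_r^*\widehat yu_r\Psi_N=e^{-r}\widehat y\Psi_N+O(N^{-1/2}).$$

Let B(r) = Σ_jb_ju_r*[P_j,u_r]. Then B(0) = 0 and B′(r) = −u_r*(∂G)u_r. Moreover,

$$\partial\widehat x=\sqrt N\,\mu+\widehat{\partial x},\qquad\partial\widehat y=-\sqrt N+\widehat{\partial y}.$$

So ∂G equals $\sqrt N(\mu\widehat y-\widehat x)$ plus a fixed linear combination of products of two fluctuation operators. Integrating in r, and using (20) again,

$$N^{-1/2}B(r)\Psi_N=(e^r-1)\,\widehat x\Psi_N-\mu(1-e^{-r})\,\widehat y\Psi_N+O(N^{-1/2}).$$

By (19), the state u_rτ^{⊗N}u_r* therefore satisfies

$$\sqrt{V(b)/N}\le\big\|\big(\widehat H+N^{-1/2}B(r)\big)\Psi_N\big\|\le\theta+e^r\big(\|H_0\Psi\|+\theta\big)+|\mu|\,|1-e^{-r}|\,\|y\Psi\|+O(N^{-1/2}).$$

Choose first r very negative, then θ small, and finally N large. The right-hand side becomes arbitrarily small. ∎

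### 5.4 Conclusion of the proof

For α = 1, use the coherent state in the proof of Lemma 8. Lemma 5 replaces it by a dominated state that still violates convexity.

Now let p = α > 1. By Lemma 4(d), Θ(b) = 2b₊b₋Θ₊₋. In both cases of Theorem 2 we have κb₊b₋ = |κ| > 0.

By Lemmas 8 and 9, some tensor power of the free field has a regular state with

$$ps\,V(b)<|\kappa|\,\Theta_{+-}.$$

By Corollary 7, log‖T_aξ‖_p then strictly violates midpoint convexity on a segment with direction b, where ξ = τ^{1/p}.

This strict inequality persists when ξ is replaced by a sufficiently close element ι_p(x) with x ∈ M₊. After normalization, the corresponding state has density h^{1/2}xh^{1/2}/ω(x), and so is dominated. By (5), its S_α is not convex in the direction b. ∎

## References

[A] H. Araki, Relative Hamiltonian for faithful normal states of a von Neumann algebra, Publ. RIMS 9 (1973).

[B] H.-J. Borchers, The CPT-theorem in two-dimensional theories of local observables, Commun. Math. Phys. 143 (1992).

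[CF] F. Ceyhan, T. Faulkner, Recovering the QNEC from the ANEC, Commun. Math. Phys. 377 (2020).

[CFL] E. A. Carlen, R. L. Frank, E. H. Lieb, Some operator and trace function convexity theorems, Linear Algebra Appl. 490 (2016).

[CL] E. A. Carlen, E. H. Lieb, A Minkowski type trace inequality and strong subadditivity of quantum entropy II, Lett. Math. Phys. 83 (2008).

[CLR] F. Ciolli, R. Longo, G. Ruzzi, The information in a wave, arXiv:1906.01707.

[CTT] H. Casini, E. Testé, G. Torroba, Modular Hamiltonians on the null plane and the Markov property of the vacuum state, J. Phys. A 50 (2017).

[F1] T. Faulkner, Proof of the QNEC, without assumptions and under a weight, arXiv:2611.11920.

[F2] T. Faulkner, Proof of the Rényi QNEC, arXiv:2611.11760.

[FK] T. Fack, H. Kosaki, Generalized s-numbers of τ-measurable operators, Pacific J. Math. 123 (1986).

[Hi] F. Hiai, *Lectures on Selected Topics in von Neumann Algebras*, EMS Press, 2021.

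[HJX] U. Haagerup, M. Junge, Q. Xu, A reduction method for noncommutative Lᵖ-spaces and applications, Trans. Amer. Math. Soc. 362 (2010).

[HL] S. Hollands, R. Longo, A new proof of the QNEC, arXiv:2503.04651.

[HLM] S. Hollands, R. Longo, G. Morsella, A quantum dominant energy condition, arXiv:2608.01814.

[J] A. Jenčová, Rényi relative entropies and noncommutative Lᵖ-spaces, Ann. Henri Poincaré 19 (2018).

[K] H. Kosaki, An inequality of Araki–Lieb–Thirring (von Neumann algebra case), Proc. Amer. Math. Soc. 114 (1992).

[KR1] T. Kibe, P. Roy, A general proof of integer Rényi QNEC, arXiv:2605.15272.

[KR2] T. Kibe, P. Roy, No off-diagonal quantum focusing for Rényi divergences, arXiv:2607.07799.

[L] N. Lashkari, Constraining quantum fields using modular theory, arXiv:1810.09306.

[MRS] M. Moosa, P. Rath, V. P. Su, A Rényi quantum null energy condition: proof for free field theories, arXiv:2007.15025.

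[OP] M. Ohya, D. Petz, *Quantum Entropy and Its Use*, Springer, 1993.

[R] P. Roy, Proof of Rényi QNEC for free fermions, arXiv:2212.02331.

[Ri] É. Ricard, Hölder estimates for the noncommutative Mazur maps, Arch. Math. 104 (2015).

[RS] I. Rodnianski, B. Schlein, Quantum fluctuations and rate of convergence towards mean field dynamics, Commun. Math. Phys. 291 (2009).

[W] A. C. Wall, Lower bound on the energy density in classical and quantum field theories, Phys. Rev. Lett. 118 (2017).
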